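\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal number of dressed states for quantum emitters strongly coupled to a metal nanoparticle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective Hamiltonians with a few damped modes bring the dressed atom picture to plasmonics. We determine how many modes they need. If the complex plasmon frequencies are confined to a convex region of the lower half plane, an accuracy $\eta$ on the emitters' state at all times requires, in the worst case, $[\cC+o(1)]\ln(1/\eta)$ modes per emitter, where $\cC$ is the capacitance between that region and the real axis. An explicit, completely positive model reaches this limit at any coupling strength and with several excitations present. For a quasi-static Drude sphere the optimal number falls to $[1+o(1)]\ln(1/\eta)/[2\ln\ln(1/\eta)]$, and seven modes guarantee 1\% accuracy for an initially excited emitter at any distance from a silver sphere.
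\end{abstract}

\maketitle

Metal nanoparticles (MNPs) concentrate light so tightly that one quantum emitter can exchange energy reversibly with their localized surface plasmons (LSPs), in spite of the losses. Varguet \emph{et al.} described this regime with a non-Hermitian effective Hamiltonian containing one damped mode per multipole, whose eigenvectors are the dressed states \cite{Varguet2016,Varguet2019}. They kept 25 modes, a number found sufficient for one geometry and one excitation. Smaller models have been obtained by merging the high multipoles into one pseudomode \cite{Delga,Rousseaux}, by quantizing a few quasinormal modes \cite{Franke} or by fitting a network of coupled modes \cite{Medina}.

Rigorous counts have come from open system theory. For an accuracy $\eta$ up to a time $T$, they improved from polynomial \cite{Trivedi} to polylogarithmic in $T/\eta$ \cite{Thoenniss}, also with completely positive modes \cite{HuangPRL,Muller,Trowbridge}. Bath correlation functions with mild spectral singularities can be approximated at all times by $O(\ln^2(1/\eta))$ exponentials \cite{HuangSOE}, and gapless baths can require that many \cite{Trowbridge}. An exact optimum is known for fitting a $1/|\omega|$ spectrum \cite{Xiang}. These counts refer to the bath, and the standard transfer of the error to the emitters gives a bound that grows at least linearly in time \cite{Mascherpa}. The optimal dependence on the number of coupling channels is left open in Ref.~\cite{HuangSOE}.

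In this letter, we solve the counting problem for plasmonic environments, directly for the state of the emitters and with the sharp leading constant. The property we exploit is that every plasmon is damped. It yields an error bound that depends on the number of quanta supplied to the system and not on the elapsed time. We combine this bound with classical tools of rational approximation, and we prove matching lower bounds.

Our system consists of $M$ two-level emitters, with lowering operators $\sigma_\alpha$, and of finitely or infinitely many LSP modes $a_k$, initially empty. With $\hbar=1$, its state obeys
\begin{align}
\dot\rho=\cL\rho={}&\cL_e\rho-i\sum_{k,\alpha}\big[g_{k\alpha}a_k^\dagger\sigma_\alpha+\mathrm{H.c.},\rho\big]\nonumber\\
&+\Big(-i\sum_{k,l}A_{kl}[a_k^\dagger,a_l\rho]+\mathrm{H.c.}\Big),
\label{master}
\end{align}
with $\sum_k|g_{k\alpha}|^2<\infty$. The emitter part $\cL_e$ contains the transition frequencies, decay rates $\gamma_d\ge0$, possibly pure dephasing, and a drive of bounded Rabi frequencies $\Omega_\alpha(t)$. For $A=H_p-i\Gamma/2$, the second line is the Lindblad generator with frequency matrix $H_p$ and damping matrix $\Gamma$. For one undriven emitter and one excitation, the effective Hamiltonian is
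\begin{equation}
H_{\rm eff}=\begin{bmatrix}\omega_{eg}-i\gamma_d/2&g^\dagger\\ g&A\end{bmatrix}.
\label{Heff}
\end{equation}
Reference~\cite{Varguet2016} is the case $A=\operatorname{diag}(\omega_k-i\gamma_k/2)$, for which Eq.~(\ref{master}) is equivalent to Lorentzian continua \cite{Garraway,Tamascelli}. Off-diagonal elements describe coupled modes \cite{Franke,Medina}.

Our assumption on the MNP is that the numerical range of $A$ lies in a compact convex set $\cR$ below the real axis:
\begin{equation}
\{v^\dagger Av:\|v\|=1\}\subset\cR\subset\{\operatorname{Im}z\le-\gamma/2\},\quad\gamma>0.
\label{range}
\end{equation}
For diagonal $A$, this simply says that $\cR$ contains the complex LSP frequencies. In all cases $\Gamma\ge\gamma$. The drive adds quanta at a rate of at most $\sum_\alpha|\Omega_\alpha|/2$, so the balance of the excitation number gives
\begin{equation}
\gamma\!\int_0^t\!\sum_k\langle a_k^\dagger a_k\rangle ds\le\cN(t)\equiv\cN_0+\frac12\sum_\alpha\int_0^t|\Omega_\alpha|ds,
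\label{balance}
\end{equation}
where $\cN_0\le M$ is the initial mean number of excitations.

We measure the error of a reduced model by the trace distance $D(t)$ between its emitter state and that of Eq.~(\ref{master}). Any set of linear modes is admitted, completely positive or not. We only require that, without drive or dephasing, its $M\times M$ matrix of one-excitation emitter amplitudes has the form
\begin{equation}
\tilde C(t)=S_1e^{-i\tilde Ht}S_2,
\label{rival}
\end{equation}
with arbitrary complex matrices. With $n$ modes per emitter, $\tilde H$ has size $M(n+1)$, which is the number of dressed states. Let $n(\eta)$ be the smallest $n$ with which every undriven system obeying (\ref{range}) can be reproduced with $D(t)\le\eta$, for all times and all initial emitter states. Our main result is that, for every $M$ and every $\cR$ with nonempty interior,
\begin{equation}
\lim_{\eta\to0}\frac{n(\eta)}{\ln(1/\eta)}=\cC\equiv\frac1{2\pi}\min_\phi\int_{\operatorname{Im}z<0}|\nabla\phi|^2,
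\label{law}
\end{equation}
where $\phi=1$ on $\cR$ and $\phi=0$ on the real axis.

The first step is to relate the error on the dynamics to an error on the linear response. We split the modes into a finite set $b$, which includes all combinations coupled to the emitters, and a remainder $c$. The corresponding blocks of $A$, labeled 0 and 1, define the self-energy
\begin{equation}
\Sigma(\omega)=A_{01}(\omega-A_{11})^{-1}A_{10}.
\end{equation}
Replace the modes $c$ by other modes, keeping $A_{00}$ and the condition $\tilde\Gamma\ge\gamma$. We claim that
\begin{equation}
D(t)\le\delta\sqrt{\cN(t)},\qquad
\delta=\frac1\gamma\sup_{\omega\in\mathbb R}\|\Sigma(\omega)-\tilde\Sigma(\omega)\|,
\label{stab}
\end{equation}
even for the joint state of the emitters and the modes $b$.

To prove it, we attach both remainders at once and multiply their off-diagonal blocks by $\cos\theta$ and $\sin\theta$, with $0\le\theta\le\pi/2$. The quadratic form of this network at $(x,y,\tilde y)$ is that of $A$ at $(x\cos\theta,y)$ plus that of $\tilde A$ at $(x\sin\theta,\tilde y)$. Its damping is thus at least $\gamma$, and (\ref{balance}) holds for every $\theta$. In this proof, $c$ and $A$ refer to the combined network. Its kernel $K(t)=A_{01}e^{-iA_{11}t}A_{10}$ satisfies
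\begin{equation}
-i\int_0^\infty\partial_\theta K(t)\,e^{i\omega t}dt=\sin2\theta\,(\tilde\Sigma-\Sigma)(\omega).
\label{dK}
\end{equation}
Let $\Phi(s,s')$ be the propagator and $O$ a Hermitian observable of the emitters and the modes $b$, with $\|O\|\le1$. Set $O_s=\Phi(t,s)^\dagger O$. It suffices to take $O$ supported on finitely many Fock states. Without drive, all operators below act in a sector of bounded excitation number and are bounded. With a drive, the $k$th term of its Dyson series changes that number by at most $k$ and has norm $O(\mathrm{const}^k/k!)$, so all expressions remain well defined.

We introduce the superoperators $\mathsf a_kX=a_kX$ and $\mathsf a_k^\times X=[a_k^\dagger,X]$, written $\mathsf b$ and $\mathsf c$ for the two sets of modes. They obey $[\mathsf a_k,\mathsf a_l^\times]=\delta_{kl}$ and commute with $X\mapsto Xa_l^\dagger$ and $X\mapsto[X,a_l]$. Equation~(\ref{master}) therefore gives
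\begin{align*}
[\mathsf c,\cL]&=-i(A_{11}\mathsf c+A_{10}\mathsf b),\\
[\cL,\mathsf c^\times]&=-i(\mathsf c^\times A_{11}+\mathsf b^\times A_{01}).
\end{align*}
We integrate the first relation forward from $\mathsf c\rho_0=0$, and the second backward from $[O,c^\dagger]=0$:
\begin{align*}
\mathsf c\rho_s&=-i\!\int_0^s\!ds'\,e^{-iA_{11}(s-s')}A_{10}\Phi(s,s')\mathsf b\rho_{s'},\\
\Tr(O_{s'}\mathsf c^\times X)&=-i\!\int_{s'}^t\!ds\,\Tr[O_s\mathsf b^\times\Phi(s,s')X]\\
&\hspace{2.2cm}\times A_{01}e^{-iA_{11}(s-s')}.
\end{align*}
Duhamel's formula reads $\partial_\theta\langle O\rangle_t=\int_0^t\Tr[O_s(\partial_\theta\cL)\rho_s]ds$, where $(\partial_\theta\cL)\rho=-i[\mathsf b^\times(\partial_\theta A_{01})\mathsf c+\mathsf c^\times(\partial_\theta A_{10})\mathsf b]\rho+\mathrm{H.c.}$ Substituting the two integrals eliminates $c$:
\begin{align}
\partial_\theta\langle O\rangle_t&=-2\operatorname{Re}\!\int_0^t\!\!ds\!\int_0^s\!\!ds'\sum_{j,l}\partial_\theta K_{jl}(s-s')F_{jl}(s,s'),\nonumber\\
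F_{jl}(s,s')&=\Tr[Z_j(s)^\dagger\,\Phi(s,s')(b_l\rho_{s'})],
\label{deriv}
\end{align}
with $Z_j(s)=[b_j,O_s]$.

Now take a unitary dilation $\mathcal U_s$ of the master equation, with purified initial state $\Psi$ \cite{HP}. By the quantum regression formula, $F_{jl}(s,s')$ is the scalar product of $x_j(s)=\mathcal U_s^\dagger Z_j(s)\mathcal U_s\Psi$ with $y_l(s')=\mathcal U_{s'}^\dagger b_l\,\mathcal U_{s'}\Psi$. The double integral is thus a matrix element of a convolution. Plancherel's theorem and (\ref{dK}) give
\begin{equation*}
|\partial_\theta\langle O\rangle_t|\le2\gamma\delta\sin2\theta\,\|x\|_{L^2(0,t)}\|y\|_{L^2(0,t)}.
\end{equation*}
Equation~(\ref{balance}) says that $\gamma\|y\|^2\le\cN$. To bound $x$, we use Lindblad's dissipation identity \cite{Lindblad},
\begin{equation*}
\frac d{ds}\Tr(\rho_sO_s^2)=\sum_J\Tr\big(\rho_s[J,O_s]^\dagger[J,O_s]\big),
\end{equation*}
where $J$ runs over the jump operators. Since $\Gamma\ge\gamma$, these can be chosen to include $\sqrt\gamma\,b_j$, so that $\gamma\|x\|^2\le\Tr(\rho_tO^2)\le1$. Integrating over $\theta$ bounds the change of $\langle O\rangle_t$ by $2\delta\sqrt\cN$, which proves (\ref{stab}).

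The same $\delta$ controls the polarization spectrum $P(\omega)=|\bra e(\omega-H_{\rm eff})^{-1}\ket e|^2$ studied in Ref.~\cite{Varguet2016}. By the resolvent identity, the two amplitudes differ by $\Sigma-\tilde\Sigma$ taken between two emitter-to-$b$ response functions. Each has squared $L^2$ norm at most $2\pi/\gamma$, by (\ref{balance}) applied to $H_{\rm eff}$ or its transpose. Hence $\int|P^{1/2}-\tilde P^{1/2}|d\omega\le2\pi\delta$.

We can now build the optimal model. We take for $b$ the span of the $M$ coupling vectors, and compress the remainder by rational Krylov projection, following the standard analysis of that method \cite{Guttel}. Choose $z_1,\dots,z_N$ in the lower half plane and set
\begin{equation*}
d(z)=\prod_j(z-\bar z_j),\qquad B(z)=\frac{\prod_j(z-z_j)}{d(z)},
\end{equation*}
so that $|B|=1$ on the real axis. With $Y=d(A_{11})^{-1}A_{10}$, let $\Pi$ be the orthogonal projector on the columns of $Y,A_{11}Y,\dots,A_{11}^{N-1}Y$. The reduced matrix $\tilde A$ is the compression of $A$ to the modes $b$ and the range of $\Pi$. It has at most $M(N+1)$ modes and still obeys (\ref{range}), so it defines a Lindblad equation.

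By construction $A_{11}^kY=\tilde A_{11}^kY$ for $k<N$, and $\Pi A_{11}^NY=\tilde A_{11}^NY$. Hence $\tilde A_{10}=d(\tilde A_{11})Y$, and $f(A_{11})A_{10}=f(\tilde A_{11})\tilde A_{10}$ whenever $f=p/d$ with $\deg p<N$. In the decomposition
\begin{equation*}
\frac1{\omega-z}=\frac{1-B(z)/B(\omega)}{\omega-z}+\frac{B(z)}{B(\omega)(\omega-z)},
\end{equation*}
the first term has this form and cancels in $\Sigma-\tilde\Sigma$. The second is at most $(2/\gamma)\max_\cR|B|$ on $\cR$. The Crouzeix--Palencia theorem \cite{CP} states that $\|f(X)\|\le(1+\sqrt2)\max_\cR|f|$ if $f$ is analytic on $\cR$ and the numerical range of $X$ lies in $\cR$. The polarization identity bounds $\|A_{01}\|$ and $\|A_{10}\|$ by the diameter $L$ of $\cR$. Since $4(1+\sqrt2)<10$, we obtain
\begin{equation}
D(t)\le10\,(L/\gamma)^2\sqrt{\cN(t)}\,\max_\cR|B|.
\label{upper}
\end{equation}
This bound contains neither the couplings, nor the detunings, nor $\gamma_d$. It is uniform in time after any pulse, and grows only as $\sqrt t$ under continuous driving. It is a classical result that the least value $\beta_N$ of $\max_\cR|B|$ satisfies $\beta_N^{1/N}\to e^{-1/\cC}$ \cite{Tsuji}. This proves the upper bound in (\ref{law}).

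For the converse we use $E=\sup_t\|C(t)-\tilde C(t)\|$, where $C(t)$ is the exact matrix of emitter amplitudes. If the emitters start in an equal superposition of the ground state and a one-excitation state, their coherences are given by $C(t)/2$. A model of accuracy $\eta$ therefore has $E\le4\eta$. Below, $c$ denotes positive constants independent of the number of modes.

Fix a compact convex set $\cR'$ with nonempty interior, lying inside $\cR$ at a distance $\mu>0$ from its boundary. Fix also a closed disc $\mathbb D$ in the open upper half plane, with center $z_c$ and radius $\varrho$. For $\zeta\in\cR'$, the function
\begin{equation*}
\varphi_\zeta(z)=\frac{\varrho\,(z-\zeta)}{\varrho^2-\overline{(\zeta-z_c)}\,(z-z_c)}
\end{equation*}
has modulus one on $\partial\mathbb D$, has its pole $\zeta^*$ inside $\mathbb D$, and satisfies $|\varphi_\zeta(z)|=|\varphi_z(\zeta)|$. Let $\beta'_N$ be the least maximum on $\cR'$ of the modulus of a product of $N$ such factors. By M\"obius invariance, $(\beta'_N)^{1/N}\to e^{-1/\cC'}$, where $\cC'$ is the capacitance between $\cR'$ and $\mathbb D$.

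Let $z_1,\dots,z_N\in\cR'$ maximize $\prod_{j<k}|\varphi_{z_j}(z_k)|$. Varying one point at a time shows that $\prod_{k\ne j}|\varphi_{z_k}(z_j)|\ge\beta'_{N-1}$ for each $j$. Consequently, the residues of
\begin{equation}
\Sigma(z)=\frac{\kappa}{(z-z_1^*)\prod_j\varphi_{z_j}(z)}=\sum_{j=1}^N\frac{r_j}{z-z_j}
\label{hard}
\end{equation}
satisfy $\sum_j|r_j|\le\mu^2$ for $\kappa=c\beta'_{N-1}/N$. This $\Sigma$ has $N-1$ zeros in $\mathbb D$, and $|\Sigma|\ge c\kappa$ on $\partial\mathbb D$. It is the self-energy of a reciprocal network in which one mode $b$, of complex frequency $z_0\in\cR'$, is coupled to modes of frequencies $z_j$ by the symmetric matrix elements $\sqrt{r_j}$. The off-diagonal part of $A$ has norm at most $\mu$, so (\ref{range}) holds.

Couple any emitter to $b$, with $g\ne0$ and $z_e=\omega_{eg}-i\gamma_d/2$. Let $G(z)=-i\int_0^\infty C(t)e^{izt}dt$, and use a subscript 0 for values at $\Sigma=0$. Then
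\begin{equation*}
G-G_0=\frac{|g|^2\,\Sigma}{\chi\chi_0},\qquad\chi=(z-z_e)(z-z_0-\Sigma)-|g|^2.
\end{equation*}
On $\mathbb D$, the functions $\chi$ and $\chi_0$ are bounded uniformly in $N$. They do not vanish there, because $H_{\rm eff}$ has no eigenvalue in the upper half plane. So $G-G_0$ also has $N-1$ zeros in $\mathbb D$ and modulus at least $c\kappa$ on $\partial\mathbb D$.

Take $M$ independent copies of this system. Any model (\ref{rival}) satisfies $\|\tilde G(z)-G(z)\|\le E/\operatorname{Im}z$. If $E<c\kappa$ with $c$ small enough, Rouch\'e's theorem for matrices gives $\det(\tilde G-G_0)$ exactly $M(N-1)$ zeros in $\mathbb D$ (see Ref.~\cite{Trefethen} for this type of argument). But $\tilde G-G_0$ is the response of a linear system with $M(n+1)+2M$ states, so its determinant has at most $M(n+3)$ zeros. For $N=n+5$ this is a contradiction. Hence
\begin{equation}
E\ge c\,\beta'_{n+4}/(n+5),
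\end{equation}
and $\liminf n(\eta)/\ln(1/\eta)\ge\cC'$. Finally we let $\cR'$ fill $\cR$ and $\mathbb D$ fill the upper half plane. Capacitance is continuous under such an exhaustion, so $\cC'\to\cC$. This completes the proof of (\ref{law}). It also shows that the cost is necessarily linear in $M$.

A closed formula is available for a quasi-static Drude particle of any shape. A mode with depolarization factor $\nu$ has a polarizability proportional to $(\varepsilon_m-1)/[1+\nu(\varepsilon_m-1)]$. For $\varepsilon_m=\varepsilon_\infty-\omega_p^2/(\omega^2+i\gamma_p\omega)$, its resonant denominator is $\omega_\nu^2-\omega^2-i\gamma_p\omega$, with $\omega_\nu^2=\nu\omega_p^2/[1+\nu(\varepsilon_\infty-1)]$. All modes thus share the width $\gamma=\gamma_p$ \cite{WangShen}, and $\cR$ is a horizontal segment, of length $W$. We show that $n\ge2$ independent Lorentzian modes per emitter then achieve
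\begin{equation}
D(t)\le2\pi\frac{W^2}{\gamma^2}\sqrt{\cN(t)}\,\exp\!\left[-\frac{\pi\gamma\,(n-3/2)}{W+(\ln4)\gamma/\pi}\right].
\label{drude}
\end{equation}

The construction is a Gauss quadrature \cite{Golub} in a conformally mapped variable, in the spirit of Ref.~\cite{Hale}. We measure frequencies from the lower band edge and write $A_{11}=H_1-i\gamma/2$ and $A_{10}=A_{01}^\dagger=V$, where $\|V\|\le W/2$. The operator $U=e^{\pi H_1/\gamma}$ has its spectrum in $I=[1,e^{\pi W/\gamma}]$. Put $N=n-1$. Zolotarev's theorem, with the estimate of Ref.~\cite{BT}, provides $2N-1$ points $u_j\in I$ for which $Q(u)=\prod_j(u-u_j)/(u+u_j)$ satisfies
\begin{equation*}
\beta\equiv\max_I|Q|\le2\exp\!\left[-\frac{\pi^2(N-1/2)}{\ln4+\pi W/\gamma}\right].
\end{equation*}
Now set $d(u)=\prod_j(u+u_j)$ and $Y=d(U)^{-1/2}V$. Let $\tilde U$ be the compression of $U$ to the columns of $Y,\dots,U^{N-1}Y$, and define
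\begin{equation*}
\tilde H_1=(\gamma/\pi)\ln\tilde U,\qquad\tilde V=d(\tilde U)^{1/2}Y.
\end{equation*}
The moments $Y^\dagger U^kY$ are preserved for $k\le2N-1$. Therefore $V^\dagger f(U)V=\tilde V^\dagger f(\tilde U)\tilde V$ for $f=p/d$ with $\deg p\le2N-1$. In particular $\|\tilde V\|=\|V\|$.

Cauchy's formula for $1/\ln z$ on the cut plane, evaluated at $z=u/v$ with $u=e^{\pi x/\gamma}$ and $v=ie^{\pi\omega/\gamma}$, gives
\begin{equation*}
\frac{\gamma/\pi}{\omega+i\gamma/2-x}=k_{-v}(u)-\int_0^\infty\frac{k_{sv}(u)\,ds}{s(\pi^2+\ln^2s)},
\end{equation*}
where $k_\xi(u)=\xi/(\xi+u)$. The weight in the integral has unit mass, and every $\xi$ that occurs is imaginary. For such $\xi$, the function $k_\xi(u)[1-Q(u)/Q(-\xi)]$ has the form $p/d$. It differs from $k_\xi$ by at most $\beta$ on $I$, because $|k_\xi|\le1$ and $|Q(-\xi)|=1$. It follows that $\|\Sigma-\tilde\Sigma\|\le4\pi\beta\|V\|^2/\gamma$, so $\delta\le\pi(W/\gamma)^2\beta$, which gives (\ref{drude}). Diagonalizing the Hermitian part of $\tilde A$ restores independent modes of width $\gamma$.

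This rate is almost optimal. Take $N=n+2$ equally spaced levels spanning the band, all of width $\gamma$, and let $\ket e$ be their uniform superposition. Diagonalizing the orthogonal complement of $\ket e$ gives a Hamiltonian (\ref{Heff}) with $\gamma_d=\gamma$ and diagonal $A$, whose frequencies lie in the band. For $\tau=2\pi(N-1)/(NW)$, the amplitude $C(j\tau)$ vanishes unless $N$ divides $j$. The Hankel matrix $[C((j+k+1)\tau)]_{j,k=0}^{N-1}$ is thus antidiagonal, and all its singular values equal $e^{-\gamma N\tau/2}$. For $M$ copies it has size $MN$, while the Hankel matrix of (\ref{rival}) has rank at most $M(N-1)$. The two differ in norm by at most $NE$, so
\begin{equation}
E\ge\frac{e^{-\pi\gamma(n+1)/W}}{n+2}.
\end{equation}
For equal-width spectra, the optimal ratio $n/\ln(1/\eta)$ therefore lies asymptotically between $W/(\pi\gamma)$ and $W/(\pi\gamma)+0.141$. Here $W/(\pi\gamma)$ is the parallel-plate value of $\cC$. Mode coupling and non-Hermitian couplings can save no more than the small additive constant.

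Let us return to the system of Ref.~\cite{Varguet2016}, one radial emitter at a distance $h$ from a sphere of radius $R$. In the quasi-static limit, $\omega_k=\omega_p(\varepsilon_\infty+1+1/k)^{-1/2}$, so that
\begin{equation}
\omega_\infty-\omega_k\le\Lambda/k,\qquad\omega_{k+1}-\omega_k\ge c/k^2,
\label{spacing}
\end{equation}
with $\Lambda=\omega_\infty/[2(\varepsilon_\infty+1)]$. Up to factors bounded above and below in $k$, $g_k^2\propto(k+1)^2(1+h/R)^{-2k}$. For a small gap, plain truncation needs about $(R/2h)\ln(1/\eta)$ multipoles to retain a fraction $1-\eta$ of $\sum_kg_k^2$.

The accumulation of the $\omega_k$ permits a much smaller model. We keep the first $r$ multipoles unchanged, with any frequencies and any widths $\gamma_k\ge\gamma$, so that their radiative losses are included. The others occupy a band of width $W_r=\omega_\infty-\omega_{r+1}$. We map them onto a Lanczos chain \cite{Chin}, with hoppings $J_1,J_2,\dots$, whose first site is the combination coupled to the emitter. We keep $m$ sites, and count the first site and the $r$ multipoles as the modes $b$.

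By block inversion, $\Sigma-\tilde\Sigma$ equals $(J_1\cdots J_m)^2/\det(\omega-\tilde A_{11})^2$ times a diagonal element of $(\omega-A_{11})^{-1}$. Since $\tilde A_{11}$ has $m-1$ eigenvalues, all at distance $\gamma/2$ from the real axis,
\begin{equation*}
|\Sigma-\tilde\Sigma|\le(J_1\cdots J_m)^2(2/\gamma)^{2m-1}.
\end{equation*}
The product $J_1\cdots J_m$ is the least norm of a monic polynomial of degree $m$ in the spectral measure of the first site \cite{Golub}. The Chebyshev polynomial shows that it is at most $2(W_r/4)^m$. With $n=r+m$ modes, we obtain
\begin{equation}
D(t)\le2\left(\frac{W_r}{2\gamma}\right)^{2m}\sqrt{\cN(t)}.
\label{sphere}
\end{equation}

For the silver parameters of Ref.~\cite{Varguet2016} ($\varepsilon_\infty=6$, $\omega_p=7.90$ eV, $\gamma=51$ meV), we have $W_4=41.8$ meV and $W_5=34.9$ meV. For an initially excited emitter, Eq.~(\ref{sphere}) gives $D<10^{-2}$ with seven modes ($r=4$, $m=3$) and $D<5\times10^{-5}$ with ten ($r=m=5$). Eight dressed states thus replace the 26 used there, with a guarantee valid for all times, gaps, dipole moments and detunings. Choosing $r=\lceil n/\ln n\rceil$ and using (\ref{spacing}) gives, uniformly in $h$,
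\begin{equation}
D\le\exp[-2n\ln n+O(n\ln\ln n)].
\label{super}
\end{equation}

No model converges faster at leading order. Fix the gap and the dipole moment, and take $\gamma_d=\gamma_k=\gamma$. Then $C(t)=e^{-\gamma t/2}\sum_kw_ke^{-i\lambda_kt}$, where the dressed frequencies solve $\lambda-\omega_{eg}=\sum_jg_j^2/(\lambda-\omega_j)$. There is one root $\lambda_k$ in each interval $(\omega_k,\omega_{k+1})$, and there are at most two outside $(\omega_1,\omega_\infty)$. The weights obey $w_k^{-1}=1+\sum_jg_j^2/(\lambda_k-\omega_j)^2$. Let $\omega_j$ be the pole nearest to $\lambda_k$. All the other poles are at least $c/k^2$ away, so the eigenvalue equation gives $|\lambda_k-\omega_j|\ge cg_j^2/k^2$. Hence $w_k\ge e^{-O(k)}$.

Let now $\tilde H$ have size $n$, the shift by one being immaterial, and let $n$ be large. Put $\ell=\lceil n/\ln n\rceil$, $\tau=\ell/(2n\Lambda)$ and $\zeta_k=e^{-i\lambda_k\tau}$. Let $p$ be the characteristic polynomial of $e^{\gamma\tau/2-i\tilde H\tau}$, scaled so that the sum $\|p\|_1$ of the moduli of its coefficients is one. For any polynomial $q$, the Cayley--Hamilton theorem gives
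\begin{equation}
\Big|\sum_kw_k\,p(\zeta_k)q(\zeta_k)\Big|\le E\,\|q\|_1\,e^{\gamma\tau\deg(pq)/2}.
\label{CH}
\end{equation}
We choose $q(\zeta)=\zeta^n\bar p(1/\zeta)f(\zeta)$. Here $\bar p$ has conjugated coefficients, and $f$ is the monic polynomial vanishing at the $\zeta_k$ of the levels outside $(\omega_\ell,\omega_\infty)$, of which there are at most $\ell+1$. The right side of (\ref{CH}) is then at most $Ee^{O(n)}$. Each surviving term on the left has modulus $w_k|p(\zeta_k)|^2|f(\zeta_k)|$ and, up to a common constant, phase $-(n+\frac12\deg f)\lambda_k\tau$. By (\ref{spacing}), these phases differ by at most one radian. The sum is therefore at least half of any one term in modulus.

Consider the $n+1$ levels $k=2n,2n+2,\dots,4n$. By (\ref{spacing}), their points satisfy $|\zeta_k-\zeta_{k'}|\ge c\tau|k-k'|/n^2$. Lagrange interpolation of $p$ at these points, together with $\|p\|_1=1$, shows that one of them has
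\begin{equation*}
|p(\zeta_k)|\ge n!\,(c\tau/n^2)^n\ge e^{-O(n)}(n\ln n)^{-n}.
\end{equation*}
At the same point, $|f(\zeta_k)|\ge(c\tau/n^2)^{\ell+1}=e^{-O(n)}$ and $w_k\ge e^{-O(n)}$. Equation~(\ref{CH}) then yields
\begin{equation}
E\ge\exp[-2n\ln n-O(n\ln\ln n)],
\end{equation}
which matches (\ref{super}). The number of modes that serves every emitter near the sphere is thus
\begin{equation}
n_{\rm sphere}(\eta)=[1+o(1)]\,\frac{\ln(1/\eta)}{2\ln\ln(1/\eta)}.
\end{equation}

In summary, the size of the effective Hamiltonian of a plasmonic nanosource is set by the geometry of its complex spectrum, however strong the coupling is. We have found the optimal size for a general convex spectral region and for the sphere, and to within $0.141\ln(1/\eta)$ modes per emitter for equal-width spectra. The reduced models require no fitting, and their error bounds extend to saturated and driven emitters. All errors are measured against Eq.~(\ref{master}) with every mode retained, so the rotating-wave and damped-mode approximations of Ref.~\cite{Varguet2016} are assumed. Apart from the sphere, the lower bounds are worst cases over a class of spectra, and a given particle may need fewer modes. Environments with no minimal damping, such as those with band edges, lie outside our assumption and are covered by Refs.~\cite{HuangSOE,Trowbridge}.

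\end{document}
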